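\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}

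\begin{document}

\title{The Riemann--Hilbert problem for free arrangements\\ and Coxeter discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemann--Hilbert problem for a divisor $D\subset\C^n$ asks whether every local system on the complement comes from a flat connection on a vector bundle over $\C^n$ with logarithmic poles along $D$. It is solvable for normal crossings, by Deligne, and for plane curves, by Mebkhout. We decide it for all free hyperplane arrangements and for the discriminants of all finite Coxeter groups. For a free arrangement it is solvable if and only if the fundamental group of the complement is a direct product of free groups. For a Coxeter group it is solvable if and only if every irreducible factor has rank at most two. In particular, all representations of the braid group on $n$ strands come from logarithmic connections exactly when $n\le 3$. The main tool is an obstruction attached to maps from branched covers of the plane to curves of higher genus. We construct such maps from the commensurator of an arithmetic ball quotient.
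\end{abstract}

\tableofcontents

\section{Introduction}

Let $D\subset\C^n$ be a weighted homogeneous hypersurface, with positive weights and with complement $U$. We call a local system on $U$ \emph{realizable} if it is the sheaf of flat sections of a flat connection, on a holomorphic vector bundle over $\C^n$, with logarithmic poles along $D$ in the sense of Saito \cite{Saito}. Hilbert's twenty-first problem has the following version in several variables, which goes back to G\'erard \cite{Gerard}.

\begin{question}[Riemann--Hilbert problem]
For which $D$ is every local system on $U$ realizable?
\end{question}

For such $D$ we say that the problem is \emph{solvable}. This is so when $D$ has normal crossings \cite{Deligne} and when $D$ is a plane curve \cite{Kita1,Mebkhout}. Unipotent local systems on arrangement complements are realizable \cite{Aomoto}, even by connections with constant coefficients; see \cite{Hain,AH} for that stricter problem. In dimension three, Kita \cite{Kita2} showed that the Deligne--Manin extension need not be locally free. Bischoff \cite{Castling} took up the question for Saito free divisors. He reproved Mebkhout's theorem in the weighted homogeneous case by splitting vector bundles on an orbifold line, and he constructed logarithmic connections which do not extend across the singular locus of $D$.

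As is stressed in \cite{Castling}, a connection which fails to extend does not answer the Question. A local system has infinitely many logarithmic extensions across the smooth part of $D$, and it is realizable as soon as one of them extends further. Already for the coordinate hyperplanes in $\C^3$ some choices extend and others do not. A negative answer requires control of all the choices at once. In this paper we obtain such control, and we answer the Question for two classical families of free divisors.

\subsection*{Free arrangements}
Let $\A$ be a central hyperplane arrangement. A flat of codimension two is \emph{multiple} if it lies in at least three hyperplanes. Let $\GG(\A)$ be the bipartite graph whose vertices are the hyperplanes and the multiple flats, with edges given by inclusion. Our first main result is Theorem \ref{thm:arr}. It states that for a free arrangement the following are equivalent:
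\begin{itemize}
\item the Riemann--Hilbert problem is solvable;
\item the graph $\GG(\A)$ has no cycles;
\item the group $\pi_1(U)$ is a direct product of free groups.
\end{itemize}
In these cases $U$ is a product of curves and the solution is assembled from the theorems of Deligne and Mebkhout. Those two theorems therefore account for every free arrangement on which the problem can be solved.

\subsection*{Coxeter discriminants}
Our second main result is Theorem \ref{thm:cox}. It states that the problem is solvable for the discriminant of a finite Coxeter group if and only if all irreducible factors have rank at most two. Thus for every $n\ge4$ the braid group on $n$ strands has an irreducible representation which is not the monodromy of any logarithmic connection along the discriminant. The first case is the swallowtail surface in $\C^3$. Since the swallowtail occurs in the discriminant of every isolated hypersurface singularity other than $A_1$ and $A_2$, the problem fails at some point of each of these discriminants (Corollary \ref{cor:versal}).

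\subsection*{Two obstructions}
Both results reduce to line arrangements in $\PP^2$, where we must find a local system none of whose logarithmic extensions is a sum of line bundles. We do this in two ways.
\begin{enumerate}
\item If an arrangement has many multiple points, we push forward a very general rank one local system from one of Hirzebruch's Kummer covers \cite{Hirzebruch}. Theorem \ref{thm:kummer} shows that the Chern classes of its extensions are never those of a split bundle. The inequality involved is analogous to the signature obstruction, suggested by Beauville, which Anghel \cite{Anghel1,Anghel2} used to exclude Ulrich and arithmetically Cohen--Macaulay bundles on Kummer covers. The additional difficulty here is that a logarithmic extension need not come from a sheaf on the cover.
\item That inequality does not reach the smallest cases, such as the braid arrangement. Theorem \ref{thm:pencil} gives a different obstruction, from a map of a branched cover onto a curve of genus at least two which contracts no boundary curve. Symmetric powers of the uniformizing local system are very unstable, whereas the Chern classes of a split extension bound its instability. Proposition \ref{prop:hecke} produces the required map for any arrangement containing the braid arrangement, by moving a known fibration of a ball quotient with an element of the commensurator.
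\end{enumerate}
A combinatorial argument then shows that these two obstructions cover all the free arrangements which need them. The local systems that we construct have large rank, and we do not determine the least possible rank. We do not treat linear free divisors.

\section{Logarithmic lattices}\label{sec:lattices}

In this section we collect the facts about logarithmic connections which are used in both obstructions. The flow of the Euler field spreads a connection defined near the origin over all of $\C^n$, so realizability only concerns the germ at the origin. By Hartogs' theorem, poles are logarithmic as soon as they are so at general points of $D$. A tensor product of realizable local systems is realizable.

\begin{lemma}\label{lem:ext}
An extension of realizable local systems is realizable. Hence the Riemann--Hilbert problem is solvable if all irreducible local systems are realizable.
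\end{lemma}
\begin{proof}
Let $h$ be an equation of $D$, and let $E'$ and $E''$ realize the subsystem and the quotient. Deligne's regular meromorphic extension \cite{Deligne,Mebkhout} is an exact functor, so it gives an exact sequence $0\to E'[1/h]\to\mathcal M\to E''[1/h]\to0$ of germs at the origin. Choose a frame $e'$ of $E'$ and lift a frame $e''$ of $E''$. The connection matrix is block triangular, with logarithmic diagonal blocks and a meromorphic off-diagonal block $\eta$. In the frame $(h^{-j}e',e'')$ the diagonal blocks remain logarithmic and $\eta$ is replaced by $h^j\eta$, which is holomorphic for large $j$.
\end{proof}

\subsection*{Exponents}
From now until the end of Section \ref{sec:pencil}, $\A$ is an arrangement of $d$ lines in $\PP^2$, not all concurrent, with complement $U$. We write $m_p$ for the number of lines through a singular point $p$, and $n_H$ for the number of singular points on a line $H$. We write $T_H\subset U$ for a punctured tubular neighbourhood of $H$ minus its singular points. A \emph{lattice} in a local system $L$ on $U$ is an extension of $L\otimes\OO_U$ to a vector bundle $E$ on $\PP^2$ with logarithmic connection. By Mebkhout's theorem \cite[Theorem 3.2]{Castling} it suffices to give $E$ away from the singular points. A lattice is \emph{split} if $E$ is a direct sum of line bundles.

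Suppose that $L|_{T_H}$ is semisimple and let $x$ be a local equation of $H$. Let $F^\rho\subset L|_{T_H}$ consist of the flat sections $v$ such that $x^\rho v$ is a single-valued section of $E$. The subsystems $F^\rho\subset F^{\rho+1}\subset\cdots$ filter an eigenspace of the monodromy around $H$. By the normal form of a Fuchsian singularity, the sections $x^\rho v$ generate $E$, and lattices along $H$ correspond bijectively to such filtrations. The jumps $\rho$ are the \emph{exponents}, and we write $\tr R_H^j$ for the sum of their $j$-th powers. If $L$ is unitary, we split the filtrations orthogonally. This defines a self-adjoint endomorphism $R_H$ of $L|_{T_H}$ such that $E$ has a frame of sections $x^\rho v$ with $R_Hv=\rho v$.

\begin{lemma}\label{lem:euler}
Let $E$ be a logarithmic connection near $0\in\C^n$ along a central arrangement. Let $\varepsilon$ be the Euler field and let $M$ be the automorphism of $E$ given by the flow of $\nabla_\varepsilon$ for time $2\pi i$. If $M$ is semisimple, then $E$ has a frame with $\nabla_\varepsilon e_i=\rho_ie_i$, and $\sum_i\rho_i=\sum_H\tr R_H$. If $M=1$ and $n=3$, then $E$ is the pullback of a split lattice $\bigoplus\OO(-\rho_i)$ on $\PP^2$.
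\end{lemma}
\begin{proof}
Decompose $E$ into eigenbundles of $M$. On each of them, adding a multiple of some $d\log\ell_H$ to the connection makes $M=1$, where $\ell_H$ is a linear form defining $H$. The flow is then a circle action, which we linearize by averaging. The connection form of $\det E$ is $\sum\tr R_H\,d\log\ell_H$ plus a holomorphic form. Contracting with $\varepsilon$ at the origin gives the trace formula.
\end{proof}

We apply this with $n=2$ at each singular point $p$ of $\A$, and put $R_p=\operatorname{diag}(\rho_i)$.

\subsection*{Chern classes}
For a bundle $E$ of rank $r$ on $\PP^2$, put
\[
\var(E)=\frac{2\ch_2(E)}{r}-\Big(\frac{c_1(E)}{r}\Big)^2 .
\]
If $E=\bigoplus\OO(a_i)$, this is the variance of the integers $a_i$. In particular it is non-negative for a split bundle.

\begin{proposition}\label{prop:chern}
Let $E$ be a lattice in a local system which is unitary near each point of the lines of $\A$. Then
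\[
c_1(E)=-\sum_H\tr R_H,\qquad 2\ch_2(E)=\sum_p\tr R_p^2-\sum_H(n_H-1)\tr R_H^2,
\]
where $p$ runs over all singular points.
\end{proposition}
\begin{proof}
The first formula is the residue theorem on a general line. For the second, blow up all the singular points. Near the exceptional curve $P$ over $p$, use the frame of Lemma \ref{lem:euler} and write $\rho_i=k_i+\beta_i$ with $k_i\in\Z$ and $0\le\beta_i<1$. Replace the pullback of $E$ by $\tilde E=\bigoplus\OO(k_iP)e_i$. This lowers $2\ch_2$ by $\sum k_i^2$. By homogeneity, $\tilde E$ is logarithmic along $P$ with residue $\operatorname{diag}(\beta_i)$, and near $P$ it is the direct sum of the subconnections belonging to the distinct values $\beta$.

On a surface with a normal crossing divisor $\sum D_i$ and residues $R_i$, the residue formula \cite{Ohtsuki}, \cite[Appendix B]{EV} reads
\[
2\ch_2=\sum_i\tr (R_i^2)\,D_i^2+2\sum_{i<j}\ \sum_{D_i\cap D_j}\tr(R_iR_j).
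\]
The strict transform of $H$ contributes $(1-n_H)\tr R_H^2$, and $P$ contributes $-\sum\beta_i^2$. The trace formula of Lemma \ref{lem:euler}, applied to each summand, shows that the crossings on $P$ contribute $2\sum\beta_i\rho_i$. Finally, $k_i^2-\beta_i^2+2\beta_i\rho_i=\rho_i^2$.
\end{proof}

For unitary $L$, let $\Pi_p$ be the orthogonal projection of $\operatorname{End}(L)$, at a base point near $p$, onto the commutant of the local monodromy group at $p$. We use the Hilbert--Schmidt norm. The next estimate rests on Bolibrukh's bound for the gaps in a splitting type \cite{Bolibrukh}. What matters is that the error term does not depend on the lattice.

\begin{lemma}\label{lem:local}
For any lattice in a unitary local system of rank $r$,
\[
\tr R_p^2\le\Big\|\sum_{H\ni p}\Pi_pR_H\Big\|^2+r^3(m_p-2)^2 .
\]
\end{lemma}
\begin{proof}
Put $m=m_p$ and $S=\sum_{H\ni p}\Pi_pR_H$, and order the $\rho_i$ increasingly. The logarithmic vector fields at $p$ are generated by $\varepsilon$ and a field $\xi$ with $[\varepsilon,\xi]=(m-2)\xi$. By homogeneity, $\nabla_\xi e_i$ involves only those $e_l$ with $\rho_l\le\rho_i+m-2$. Cutting the sequence $(\rho_i)$ at all gaps larger than $m-2$ therefore gives a filtration by subconnections $E_1\subset\dots\subset E_s$. Let $P_j$ be the orthogonal projection of $L$ onto the $j$-th graded piece, and let $\tau_1<\dots<\tau_s$ be the means of the corresponding groups of the $\rho_i$. Put $T=\sum\tau_jP_j$. Each group has diameter at most $r(m-2)$, so $\tr R_p^2\le\|T\|^2+r^3(m-2)^2$.

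A unit vector $v\in F^\rho$ satisfies $\langle R_Hv,v\rangle\le\rho$. Taking an orthonormal basis adapted to the induced filtration, we see that the sum of the exponents of $E_j$ along $H$ is at least $\tr(R_HP_{\le j})$, where $P_{\le j}=P_1+\dots+P_j$. Since $P_{\le j}$ is flat, the trace formula for $E_j$ gives $\tr((T-S)P_{\le j})\ge0$, with equality for $j=s$. Hence
\[
\tr((T-S)T)=-\sum_{j<s}(\tau_{j+1}-\tau_j)\tr((T-S)P_{\le j})\le0,
\]
and $\|T\|\le\|S\|$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{Galois covers}
Let $\pi:Y\to\PP^2$ be a finite Galois cover with group $G$, where $Y$ is normal and connected and $Y^\circ=\pi^{-1}(U)$ is \'etale over $U$. The letter $B$ denotes an irreducible curve over a line $H\in\A$. It has a ramification index $e_B$, a stabilizer $G_B$, and a punctured neighbourhood $T_B$ lying over $T_H$. The letter $y$ denotes a point over a singular point $p$, with stabilizer $G_y$. For a real vector $x=(x_B)$ put
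\begin{align*}
\mu_y(x)&=\sum_{H\ni p}\big(\text{mean of $x_B$ over the branches at $y$ which lie over $H$}\big),\\
q(x)&=\sum_y|G_y|\,\mu_y(x)^2-\sum_B(n_H-1)|G_B|\,x_B^2,\\
\deg x&=\sum_B|G_B|\,x_B,\qquad\qquad q^\perp(x)=q(x)-(\deg x)^2/|G| .
\end{align*}

Let $\tilde Y$ be the normalization in $Y$ of the plane blown up at all singular points. It has quotient singularities, and an irreducible exceptional curve $C_y$ over each $y$. Let $\hat B$ and $\hat C_y$ be the strict transform of $B$ and the curve $C_y$, each multiplied by its ramification index. Put $\Delta(x)=\sum x_B\hat B+\sum\mu_y(x)\hat C_y$.

\begin{lemma}\label{lem:hodge}
We have $q(x)=\Delta(x)^2$ and $q^\perp(x)\le0$. If $q^\perp(x)=0$, then there are a constant $c$ and a class in $H^1(Y^\circ,\R)$ whose value on the meridian of each $B$ is $e_B(x_B-c)$.
\end{lemma}
\begin{proof}
Distinct strict transforms are disjoint. The projection formula gives $\hat B^2=(1-n_H)|G_B|$ and $\hat C_y^2=-|G_y|$. It also shows that the branches at $y$ over a given line meet $\hat C_y$ with total intersection number $|G_y|$, and they share it equally because $G_y$ permutes them transitively. Hence $\Delta(x)^2=q(x)$. The pullback $h$ of a line satisfies $h^2=|G|$ and $\Delta(x)\cdot h=\deg x$. By the Hodge index theorem $q^\perp(x)\le0$, with equality only if $\Delta(x)$ is numerically a multiple of $h$. Since $\Delta(1,\dots,1)\equiv d\cdot h$, in that case some $\Delta(x-c)$ is numerically trivial. Its pullback to a resolution is then homologically trivial, and the Gysin sequence gives the required class.
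\end{proof}

For $\theta\in H^1(Y^\circ,\C)$ let $A_\theta$ be the rank one local system with monodromy $\exp(2\pi i\theta)$. An element $\theta$ of a subspace $V\subset H^1(Y^\circ,\R)$ is \emph{very general} if it is irrational on every integral homology class which $V$ does not annihilate. This excludes countably many affine hyperplanes. For such $\theta$, automorphisms $g,g'$ of $Y^\circ$, and any $j\ge1$,
\begin{equation}\label{eq:general}
g^*A_\theta^{\otimes j}\cong g'^*A_\theta^{\otimes j}\ \text{ on }T_B\quad\Longleftrightarrow\quad g^*=g'^*:V\to H^1(T_B,\R).
\end{equation}

\section{Kummer covers}\label{sec:kummer}

In this section we treat arrangements with many multiple points. We first need a statement about curves. The degeneration in its proof is borrowed from the theory of tau functions \cite{SW}.

Let $C\to\PP^1$ be a finite map from a smooth curve of positive genus. Let $P\subset C$ be the preimage of a non-empty finite set, and assume that the map has ramification index $N$ at each point of $P$ and is unramified elsewhere. Let $\chi$ be a rank one local system on $C\setminus P$. At each $c\in P$ choose a coordinate $z$ such that $z^N$ is a coordinate on $\PP^1$, and a single-valued frame $\epsilon_c=z^{\alpha_c}v_c$ with $v_c$ flat. Choose also a set $S_c\subset\Z$ which is bounded below, is stable under adding $N$, and contains all large integers. The sections of $\chi\otimes\OO$ whose expansion at each $c$ has the form $\sum_{j\in S_c}a_jz^j\epsilon_c$ define a vector bundle $F$ on $\PP^1$. For a character $\kappa$ of $\pi_1(C)$, let $F_\kappa$ be the bundle obtained from $\chi\otimes\kappa$ with the same $\alpha_c$ and $S_c$.

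\begin{lemma}\label{lem:balanced}
There is a character $\kappa$ such that $h^0(F_\kappa)\,h^1(F_\kappa)=0$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the line bundle on $C$ generated by the frames $\epsilon_c$. Choose $n$ large, and let $I_c\subset z^{-n}\OO/z^n\OO$ be the span of the $z^j$ with $j\in S_c$ and $j<n$. Let $s_c$ be its dimension. The cohomology of $F$ is the kernel and cokernel of
\begin{equation}\label{eq:jets}
H^0(C,\mathcal N(nP))\longrightarrow\bigoplus_c\,(z^{-n}\OO/z^n\OO)/I_c .
\end{equation}
After a first twist we may assume that $\mathcal N'=\mathcal N(\sum(s_c-n)c)$ is a general line bundle of its degree, so that $h^0(\mathcal N')h^1(\mathcal N')=0$. Now add $t\omega$ to the connection, where $\omega$ is a holomorphic one-form with no zero on $P$. This leaves $\mathcal N$ unchanged and replaces $I_c$ by $e^{-tu}I_c$, where $u=\int_c\omega$ has a simple zero at $c$.

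The $(i,j)$ entry of multiplication by $e^{-tu}$ is a polynomial in $t$ with leading term $(-u'(0)t)^{i-j}/(i-j)!$, and it vanishes if $i<j$. So the Pl\"ucker coordinate of $e^{-tu}I_c$ indexed by a set of rows $i$ has degree at most $\sum i-\sum j$. This bound is largest for the rows $n-s_c,\dots,n-1$, and for these it is attained, because $\det(1/(i-j)!)$ is then a non-zero multiple of a Vandermonde determinant. Hence $e^{-tu}I_c$ tends to $z^{n-s_c}\OO/z^n\OO$ as $t\to\infty$. In the limit, \eqref{eq:jets} computes the cohomology of $\mathcal N'$ and has maximal rank. It therefore has maximal rank for large $t$.
\end{proof}

\begin{theorem}\label{thm:kummer}
Suppose that $\GG(\A)$ remains connected after the removal of any one line, and that
\[
\sum_p(m_p-2)>d .
\]
Then there is a unitary local system on $U$ which has no split lattice.
\end{theorem}
\begin{proof}
Let $N\ge4$, and let $Y$ be the Kummer cover, obtained by adjoining the $N$-th roots of all the ratios $\ell_H/\ell_{H'}$. Its group $G$ is $(\Z/N)^{\A}$ modulo the diagonal. Near a point $y$ over a point $p$ of multiplicity $m$, the surface $Y$ is the cone $\{u_H^N=\ell_H: H\ni p\}$ over a smooth curve $C_p$, and $|G_y|=N^m$. The curve $C_p$ has degree $N^{m-1}$ over the pencil of lines through $p$. Its punctures, that is, its points over the lines of $\A$, correspond to the branches at $y$. If $m\ge3$, it has genus at least two. Projection from $p$ lifts to a $G$-equivariant map $f_p:Y^\circ\to C_p^\circ$ onto the punctured curve.

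Take a very general $\theta\in H^1(Y^\circ,\R)$, on which we impose one more condition in Step 2. Put $A=A_\theta$ and $L=\pi_*A$. We show that $\var(E)<0$ for every lattice $E$ in $L$ when $N$ is large.

\smallskip\noindent\emph{Step 1: the lattices.}
Suppose that $g=(g_{H'})\in G$ acts trivially on the image of $H_1(T_B,\R)$ in $H_1(Y^\circ,\R)$, where $B$ lies over $H$. Let $p$ be a multiple point. If $p\notin H$, then $B$ dominates $C_p$. So $g$ acts trivially on $H_1(C_p,\R)$, and hence on $C_p$. If $p\in H$, then $f_p$ sends the meridian of $B$ to a loop around a puncture over $H$, so $g$ fixes that puncture. In both cases $g_{H'}$ is the same for all lines $H'\ne H$ through $p$. By the connectivity assumption it is the same for all $H'\neq H$. Thus $g$ lies in the inertia group of $B$.

By \eqref{eq:general}, the isotypic components of $\pi^*L=\bigoplus g^*A$ on $T_B$ are therefore indexed by the cosets of the inertia group. On each of them the monodromy around $H$ has $N$ distinct eigenvalues. It follows that the eigenspaces $L_{B,j}$ of this monodromy in the summands $\pi_*(A|_{T_B})$ of $L|_{T_H}$ are irreducible and pairwise non-isomorphic. Here $j\in\Z/N$. Hence a lattice is given by one exponent
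\[
\rho_{B,j}\in(\alpha_B+j)/N+\Z
\]
for each $L_{B,j}$, where $\alpha_B$ is a linear function of $\theta$. Let $x_B$ and $v_B$ be the mean and variance of the $N$ numbers $\rho_{B,j}$. They are distinct elements of one coset of $\frac1N\Z$, so
\begin{equation}\label{eq:line}
\tr R_H^2=\sum_{B\to H}|G_B|\,(x_B^2+v_B),\qquad v_B\ge\frac{1-N^{-2}}{12}.
\end{equation}

\smallskip\noindent\emph{Step 2: the singular points.}
By Step 1, near $p$ the lattice is a direct sum of pieces $E_y$ of rank $N^m$, one for each $y$ over $p$. If $m=2$ and $B,B'$ are the curves through $y$, then the eigenvalues of $R_p$ on $E_y$ are the sums $\rho_{B,j}+\rho_{B',j'}$. Their mean square is $\mu_y(x)^2+v_B+v_{B'}$.

Suppose that $m\ge3$. The eigenvalues of $R_p$ on $E_y$ lie in a coset of $\frac1N\Z$, and their classes modulo $\Z$ divide $E_y$ into $N$ blocks of rank $N^{m-1}$. Fix $\rho$ in one of these classes. The solutions of $\nabla_\varepsilon s=\rho s$ in $E_y$ are the sections of the bundle $F_\rho=\bigoplus\OO(\rho-\rho_i)$ on the pencil of lines through $p$, where the $\rho_i$ are the eigenvalues in that block. They are also the sections of a rank one local system on $C_p^\circ$, namely the descent of $\ell^\rho A$ for a line $\{\ell=0\}$ of $\A$ through $p$, subject to the conditions at the punctures given by the $\rho_{B,j}$. So $F_\rho$ is a bundle of the type considered in Lemma \ref{lem:balanced}. In particular, each exponent $\rho_{B,j}$ occurs in the block once for each branch of $B$ at $y$. By the trace formula, the mean of the $\rho_i$ in the block is $\mu_y(x)$.

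Fix the integers which specify the $\rho_{B,j}$ and $\rho$, and let $\theta$ vary in $H^1(Y^\circ,\C)$. The bundles $F_\rho$ form a holomorphic family, and $h^0h^1\ne0$ defines an analytic subset of the parameter space. It is a proper subset, by Lemma \ref{lem:balanced} applied to twists of $A$ by the characters $f_p^*\kappa$. We choose our real $\theta$ outside all these countably many subsets. Then, for every lattice, all twists of every $F_\rho$ have $h^0h^1=0$. This means that the $\rho_i$ in a block take at most two adjacent values. Their variance is therefore $\gamma(1-\gamma)$, where $\gamma$ is the fractional part of $\mu_y(x)-\rho$. As the block varies, $\gamma$ runs through a coset of $\frac1N\Z$ modulo $\Z$. The average of $\gamma(1-\gamma)$ over such a coset is at most $\frac16+\frac1{12N^2}$. Hence
\begin{equation}\label{eq:point}
\tr (R_p^2|_{E_y})\le|G_y|\Big(\mu_y(x)^2+\frac16+\frac1{12N^2}\Big).
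\end{equation}

\smallskip\noindent\emph{Step 3: the Chern classes.}
Let $t$ be the number of multiple points and let $n'_H$ be the number of them on $H$. The connectivity assumption implies that $n'_H\ge1$. We substitute \eqref{eq:line} and \eqref{eq:point} in Proposition \ref{prop:chern}. Each double point on $H$ cancels one copy of $\sum_{B\to H}|G_B|v_B$. Since $L$ has rank $|G|$ and $c_1(E)=-\deg x$, we obtain
\[
\var(E)\le\frac{q^\perp(x)}{|G|}+t\Big(\frac16+\frac1{12N^2}\Big)-\frac{1-N^{-2}}{12}\sum_H(n'_H-1).
\]
The first term is non-positive by Lemma \ref{lem:hodge}. The remaining terms do not depend on $E$, and as $N\to\infty$ their sum tends to $\frac1{12}\big(d-\sum(m_p-2)\big)<0$.
\end{proof}

\section{Irrational pencils}\label{sec:pencil}

The \emph{complete quadrangle} consists of the six lines joining four general points of $\PP^2$. It is the projectivized braid arrangement of type $A_3$. It has $\sum(m_p-2)=4$, so Theorem \ref{thm:kummer} does not apply to it. In this section we give a second obstruction. We allow a group of symmetries, which will be needed for discriminants.

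\begin{theorem}\label{thm:pencil}
Let $\Lambda\subset PGL(3,\C)$ be a finite group preserving $\A$. Suppose that there are a normal connected finite cover $\pi:Y\to\PP^2$, \'etale over $U$, and a morphism $f:Y\to C$ to a smooth projective curve of genus at least two, such that $f$ is non-constant on every curve lying over a line of $\A$. Then there is a $\Lambda$-equivariant local system on $U$ which has no $\Lambda$-invariant split lattice.
\end{theorem}
\begin{proof}
Passing to a further cover, we may assume that $Y$ is Galois over $\PP^2/\Lambda$. Let $\hat G$ be the Galois group, and let $G\subset\hat G$ be that of $\pi$. Let $\Phi$ be the set of distinct morphisms $f\circ g$ with $g\in\hat G$. Let $S\subset \hat G$ be the stabilizer of $f$, and put $V=H^1(Y^\circ,\R)^S$.

\smallskip\noindent\emph{Step 1: the local systems.}
Choose a very general class in $V$ and represent it by an $S$-invariant closed form. For $\phi=f\circ g$, the pullback of this form by $g$ depends only on $\phi$, and it defines a unitary rank one local system $A_\phi$ on $Y^\circ$. Let $J$ be a lift to $SL(2,\R)$ of the uniformizing local system of $C$. Its monodromy is Zariski dense, and the bundle $\mathcal J=J\otimes\OO_C$ contains a square root $\Theta$ of the canonical bundle \cite{Gunning}. In particular $\deg\Theta\geq1$. The local system
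\[
\mathcal V_k=\bigoplus_{\phi\in\Phi}A_\phi\otimes\phi^*\Sym^kJ
\]
is $\hat G$-equivariant. So it descends to a $\Lambda$-equivariant local system $L_k$ on $U$, and $L_0$ is unitary. Suppose that $L_k$ has an invariant split lattice $E=\bigoplus\OO(a_i)$. We derive a contradiction for large $k$. The constants $c_0,c_1,\dots$ below are independent of $k$ and $E$.

\smallskip\noindent\emph{Step 2: reduction to $L_0$.}
For $\phi=f\circ g$ and $\psi=f\circ g'$, write $\phi\sim_B\psi$ if $g^*=g'^*:V\to H^1(T_B,\R)$. Since $V$ contains $f^*H^1(C,\R)$, this implies that $\phi$ and $\psi$ induce the same map from $H^1(C,\R)$ to the cohomology of the normalization of $B$. Their Abel--Jacobi lifts then differ on $B$ by a translation preserving the curve $C$, and such a translation is trivial in genus at least two. Thus
\begin{equation}\label{eq:coincide}
\phi\sim_B\psi\quad\Longrightarrow\quad\phi|_B=\psi|_B .
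\end{equation}
For each equivalence class $\sigma\subset\Phi$, the systems $\phi^*J$ with $\phi\in\sigma$ are thereby identified with a single local system $J_\sigma$ on $T_B$. Hence
\[
\mathcal V_k|_{T_B}=\bigoplus_\sigma\mathcal V_{0,\sigma}\otimes\Sym^kJ_\sigma,\qquad\mathcal V_{0,\sigma}=\bigoplus_{\phi\in\sigma}A_\phi .
\]
Because $\phi|_B$ is non-constant, $\pi_1(T_B)$ maps onto a subgroup of finite index in $\pi_1(C)$. So $\Sym^kJ_\sigma$ is irreducible. Comparing determinants and using \eqref{eq:general}, we see that the summands above are the isotypic components. The subsystems of $\mathcal V_k|_{T_B}$ are therefore exactly the sums $\bigoplus\mathcal U_\sigma\otimes\Sym^kJ_\sigma$ with $\mathcal U_\sigma\subset\mathcal V_{0,\sigma}$. This bijection commutes with $\hat G$ and with the monodromy around $H$. So the filtrations defining $E$ correspond to filtrations which define an invariant lattice $E^0$ in $L_0$.

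Near any point $y\in Y$, the system $\phi^*J$ is constant with fibre $J_{\phi(y)}$. Choose a basis of each of these fibres, depending only on the point $\phi(y)\in C$. This gives an isomorphism $\mathcal V_k\cong\mathcal V_0^{\oplus(k+1)}$ near $y$. It commutes with the stabilizer of $y$, and it respects the identifications above for all $B$ through $y$. Hence $E$ is locally isomorphic to $(E^0)^{\oplus(k+1)}$ as a connection. By Proposition \ref{prop:chern},
\[
\var(E^0)=\var(E)\ge0 .
\]

\smallskip\noindent\emph{Step 3: boundedness.}
Let $R_B$ be the pullback to $T_B$ of the self-adjoint residue $R_H$ of $E^0$. Its matrix entry $r_B^{\phi\psi}$ is a flat homomorphism $A_\psi\to A_\phi$, which vanishes unless $\phi\sim_B\psi$. The real vectors $r^{\phi\phi}=(r_B^{\phi\phi})_B$ are permuted by $\hat G$. More precisely, if $x=r^{ff}$ and $\phi=f\circ g$, then $r_B^{\phi\phi}=x_{gB}$. So they all have the same degree, which must be $-|G|\,c_1(E^0)/|\Phi|$.

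Let $y$ lie over $p$. We can compute $\Pi_pR_H$ in two stages. First project each $R_B$ to the invariants of the local fundamental group of $Y^\circ$ at $y$. This group acts diagonally, so each entry is either kept or replaced by zero, and the diagonal entries are kept. Then average over the branches at $y$ above $H$. It follows that $\sum_{H\ni p}\Pi_pR_H$ has diagonal entries $\mu_y(r^{\phi\phi})$, and off-diagonal entries of absolute value at most $\mu_y(|r^{\phi\psi}|)$. Averaging over $y$, and using Proposition \ref{prop:chern} and Lemma \ref{lem:local}, we get
\begin{equation}\label{eq:main}
0\le|\Phi|\var(E)\le c_0+\frac1{|G|}\Big(\sum_\phi q^\perp(r^{\phi\phi})+\sum_{\phi\ne\psi}q(|r^{\phi\psi}|)\Big).
\end{equation}

Let $\phi\ne\psi$, and let $w\neq0$ be a non-negative vector supported on curves $B$ with $\phi|_B=\psi|_B$. We claim that $q(w)<0$. The image of $(\phi,\psi):\tilde Y\to C\times C$ is irreducible and strictly contains the diagonal, so this map is generically finite. The diagonal has negative self-intersection, so it is orthogonal to a class of positive square. The pullback of this class has positive square and is orthogonal to the non-zero effective divisor $\Delta(w)$. The claim follows from the Hodge index theorem. By compactness, $q(w)\le-c_1\|w\|^2$ for all such $w$, with $c_1>0$.

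By \eqref{eq:coincide} and Lemma \ref{lem:hodge}, every term in the bracket in \eqref{eq:main} is thus non-positive. Consequently $\var(E)$, the numbers $|r_B^{\phi\psi}|$ for $\phi\ne\psi$, and $-q^\perp(x)$ are all bounded by a constant $c_2$.

We also need to compare diagonal entries. Suppose that $\phi=f\circ g\sim_B\psi=f\circ g'$, and consider the linear form $w\mapsto w_{gB}-w_{g'B}$ on the space of $S$-invariant vectors. If $q^\perp(w)=0$, then Lemma \ref{lem:hodge} gives a class in $H^1(Y^\circ,\R)$, which we may average so that it lies in $V$. By the definition of $\sim_B$, this class has the same value on the meridians of $gB$ and $g'B$. So the linear form vanishes on the kernel of the semidefinite form $q^\perp$, and its square is bounded by a multiple of $-q^\perp$. Since $x$ is $S$-invariant, $|r_B^{\phi\phi}-r_B^{\psi\psi}|$ is bounded. We conclude that the eigenvalues of $R_B$ on each $\mathcal V_{0,\sigma}$ lie in an interval of length at most $c_3$.

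\smallskip\noindent\emph{Step 4: instability.}
Let $\Sigma\subset Y$ be the preimage of a general line. It is a smooth irreducible curve, and it is ample, so every $\phi\in\Phi$ is non-constant on it. Extend $A_\phi\otimes\OO$ to a line bundle $\mathcal N_\phi$ on $\Sigma$ as follows. At a point of $B$, take the generator $\ell_H^{\rho}a_\phi$, where $a_\phi$ is flat and $\rho$ is the largest eigenvalue of $R_B$ on the summand $\mathcal V_{0,\sigma}$ containing $A_\phi$. By Steps 2 and 3 there is an inclusion
\[
\bigoplus_\phi\mathcal N_\phi\otimes\phi^*\Sym^k\mathcal J\ \subset\ \pi^*E|_\Sigma
\]
of colength at most $c_4(k+1)$. Let $\bar a$ be the mean of the $a_i$. The right side has slope $|G|\bar a$, so $\deg\mathcal N_\phi\ge|G|\bar a-c_4$ for some $\phi$. Put $j=\lfloor k/2\rfloor$. The subsheaf
\[
\mathcal N_\phi\otimes\phi^*(\Theta^{k-j}\otimes\Sym^j\mathcal J)
\]
has rank $j+1\ge(k+1)/2$ and slope at least $|G|\bar a+k/2-c_4$. Its degree cannot exceed $|G|$ times the sum of the $j+1$ largest $a_i$. Since $E$ has rank $(k+1)|\Phi|$, it follows for $k>2c_4$ that
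\[
\var(E)\ge\frac1{2|\Phi|}\Big(\frac{k/2-c_4}{|G|}\Big)^2 .
\]
For large $k$ this contradicts the bound $\var(E)\le c_2$.
\end{proof}

\subsection*{The complete quadrangle}
The maps $f_p$ of Section \ref{sec:kummer} do not satisfy the hypothesis of Theorem \ref{thm:pencil}, because they contract the curves over the lines through $p$. To find other maps we use two uniformizations by the complex ball $\BB\subset\C^2$. Let $U_0$ be the complement of the complete quadrangle, viewed as the space of five distinct points on $\PP^1$. We recall the following facts.
\begin{enumerate}
\item[(a)] The weights $(3,3,3,3,8)/10$ satisfy Mostow's half-integrality condition \cite{Mostow}. The stable configurations for these weights form the plane $\PP^2\supset U_0$. The monodromy of the multivalued period map $U_0\to\BB$ lies in a discrete cocompact group $\Gamma\subset PU(2,1)$, and the period map induces an isomorphism $\PP^2/S_4\cong\Gamma\backslash\BB$.
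\item[(b)] The minimal resolution of the Kummer cover of the quadrangle with $N=5$ is a ball quotient $K\backslash\BB$ \cite{Hirzebruch}. The group $K$ has finite index in the Deligne--Mostow group with weights $(2,2,2,2,2)/5$ \cite{YY,DM}. Projection from a triple point gives a fibration of $K\backslash\BB$ over the Fermat quintic $C$. Its singular fibres consist of ramification curves, which are images of mirrors of reflections in that group. Let $F:\BB\to C$ be the lift of this fibration.
\item[(c)] Both groups are arithmetic \cite[\S12]{DM}. Each is commensurable with the integral points of the projective unitary group of a Hermitian form of rank three over $\Q(\zeta_5)$, which is indefinite at one real place of $\mathbf k=\Q(\sqrt5)$ and definite at the other. By Landherr's classification, any two such forms are similar, since the rank is odd (see also \cite{YZ}). After conjugation, $\Gamma$ and $K$ are thus commensurable arithmetic subgroups of $\mathbf G(\mathbf k)$ for a single projective unitary group $\mathbf G$.
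\end{enumerate}

\begin{proposition}\label{prop:hecke}
If $\A$ contains a complete quadrangle, then there exist $Y$ and $f$ satisfying the hypothesis of Theorem \ref{thm:pencil}.
\end{proposition}
\begin{proof}
Consider the curves in $\BB$ which lie over the images in $\PP^2/S_4$ of the lines of $\A$. Their irreducible components $Z$ form finitely many $\Gamma$-orbits. We look for an element $g\in\mathbf G(\mathbf k)$ such that $F\circ g$ is non-constant on every $Z$. Call a subset of $\mathbf G(\mathbf k)$ \emph{small} if it is a finite union of sets, each of which is relatively compact in $\mathbf G(\mathbf k_{\mathfrak p})$ for some finite place $\mathfrak p$. Every $\mathbf G(\mathbf k_{\mathfrak p})$ is non-compact, so by weak approximation $\mathbf G(\mathbf k)$ is not small. Arithmetic subgroups are relatively compact at every finite place. It therefore suffices to fix one $Z$ and to show that the set of $g$ for which $gZ$ is a component of a fibre of $F$ is small.

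The components of the singular fibres form finitely many $K$-orbits of mirrors. A mirror is given by a Hermitian plane over $\Q(\zeta_5)$, which is anisotropic at exactly one real place of $\mathbf k$. By Hilbert reciprocity it is also anisotropic at some finite place $\mathfrak p$. The stabilizer of the mirror in $\mathbf G(\mathbf k_{\mathfrak p})$ is then compact. Hence the elements $g$ which carry $Z$ into the $K$-orbit of this mirror form a small set.

Next suppose that $g_1Z$ and $g_2Z$ both lie over smooth fibres, and put $a=g_2g_1^{-1}$. Both $F$ and $F\circ a$ descend to the compact surface $(K\cap a^{-1}Ka)\backslash\BB$. The image of $g_1Z$ is a full fibre of the Stein factorization of $F$, and it is contracted by $F\circ a$. So $F\circ a$ contracts all the fibres of that Stein factorization. In other words, $a$ belongs to the group $K_1\subset PU(2,1)$ preserving the foliation $\ker{dF}$. This is a closed subgroup containing $K$. It is proper, since the stabilizer of a point of $\BB$ preserves no tangent line. By Borel density its Lie algebra is zero, so $K$ has finite index in $K_1$. These elements $g$ therefore lie in finitely many cosets of $K$, and they too form a small set.

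Having found $g$, put $K'=\Gamma\cap g^{-1}Kg$. Let $Y\to\PP^2$ be the normal cover, \'etale over $U_0$, defined by the preimage of $K'$ in $\pi_1(U_0)$. The period map sends its open part to $K'\backslash\BB$, compatibly with the finite maps of both spaces to $\PP^2/S_4$. By normality it extends to a finite morphism $Y\to K'\backslash\BB$. Let $f$ be the composition of this morphism with $F\circ g$.
\end{proof}

\section{Free arrangements}\label{sec:arr}

We now let $\A$ be a central arrangement in $\C^n$. For a flat $X$, the localization $\A_X$ consists of the hyperplanes containing $X$. We use three standard facts about a free arrangement. Its localizations are free, and its Poincar\'e polynomial factors according to its exponents \cite[Theorems 4.37 and 4.137]{OT}. It is also \emph{formal}, meaning that the linear relations among the forms $\ell_H$ are generated by the relations with three terms \cite{Yuz1}.

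We regard an arrangement of rank three as a line arrangement. We call it a \emph{grid} if there are two points such that every line passes through one of them, and the line joining them belongs to the arrangement. Equivalently, it has an equation $z\,P(x,z)\,Q(y,z)=0$.

\begin{lemma}\label{lem:rank3}
Let $\A$ be a free arrangement of $d$ lines, of rank three, which is not a grid. Then $\GG(\A)$ remains connected after the removal of any one line. Moreover, either $\A$ contains a complete quadrangle or $\sum(m_p-2)>d$.
\end{lemma}
\begin{proof}
Suppose that $\A\setminus\{H\}$ is the disjoint union of non-empty sets $\A_1$ and $\A_2$, with no multiple point lying on lines of both. Let $r_i\geq 2$ be the rank of $\A_i\cup\{H\}$. Every relation with three terms is supported in one of the sets $\A_i\cup\{H\}$. Formality gives $d-3\le\sum_i(|\A_i|+1-r_i)$, that is, $r_1+r_2\le4$. So $\A$ is a grid. This proves the first claim.

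Let the exponents be $(1,a,b)$ with $a\le b$. Then $d=a+b+1$ and $\sum(m_q-1)=ab+a+b$. Together with $\sum m_q(m_q-1)=d(d-1)$, this gives
\begin{equation}\label{eq:count}
\sum_q(m_q-1)(m_q-2)=a(a-1)+b(b-1).
\end{equation}
Let $p$ be a point of maximal multiplicity $m$. As in \cite{Dimca}, multiplying the constant vector field in the direction $p$ by the equations of the lines missing $p$ gives a logarithmic derivation of degree $d-m$ which is not a multiple of the Euler field. Hence $d-m\ge a$, that is, $m-1\le b$. Let $\delta$ be the sum of $m_q-1$ over the singular points which lie on no line of $\A$ through $p$. Then
\[
\delta=ab+a+b-(m-1)-m(d-m)=(a-m+1)(b-m+1).
\]
Three non-concurrent lines which miss $p$, and whose pairwise intersections are joined to $p$ in $\A$, give a complete quadrangle. There are three cases.

If $m>a$, then $\delta=0$. The lines missing $p$ are not concurrent, since $\A$ is not a grid. So $\A$ contains a quadrangle.

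If $m=a=b$, then $\delta=1$, and $a\ge3$ by \eqref{eq:count}. At least four lines miss $p$, and all their intersections are joined to $p$ except for one double point $H_1\cap H_2$. If $\A$ contained no quadrangle, these lines would be concurrent after omitting $H_1$, and also after omitting $H_2$. They would then all be concurrent, which is impossible because $H_1\cap H_2$ is a double point.

In the remaining case, $m-1\le a-1$ and $m-1\le b-2$. By \eqref{eq:count},
\[
\sum_q(m_q-2)\ge\frac{a(a-1)+b(b-1)}{m-1}\ge a+\frac{b(b-1)}{b-2}>a+b+1 .\qedhere
\]
\end{proof}

The next proof uses the submodule generated by forms with poles along a single flat of codimension two, which was studied by Yuzvinsky \cite{Yuz2}.

\begin{lemma}\label{lem:tree}
Let $\A$ be a free arrangement all of whose localizations of rank three are grids. Then $\GG(\A)$ has no cycles. Moreover, $U$ is a product of copies of $\C$, $\C^*$ and punctured projective lines, and the projection to each factor is induced by a linear map to $\C$ or $\C^2$.
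\end{lemma}
\begin{proof}
By formality, $\A$ is the product of the arrangements given by the connected components of $\GG(\A)$, and of an empty arrangement. So we may assume that $\GG(\A)$ is connected and that $\A$ has rank $n\geq 2$. Let $t$ be the number of multiple flats. We first show that $t\le n-1$.

Let $R$ be the polynomial ring and let $\Omega$ be the free $R$-module of logarithmic one-forms of $\A$. Let $\Omega_0\subset\Omega$ be generated by the regular forms and the forms $d\log\ell_H$. It is an extension of $\bigoplus R/(\ell_H)$ by $R^n$, so it has projective dimension at most one. Let $\Omega_1\subset\Omega$ be the sum of the modules $\Omega(\A_X)$ over the flats $X$ of codimension two. The quotient $N_X=\Omega(\A_X)/\Omega_0(\A_X)$ is extended from a module of finite length over a polynomial ring in two variables, and it is non-zero exactly when $X$ is multiple. In that case it has projective dimension two and its only associated prime is the ideal of $X$. The surjection $\bigoplus N_X\to\Omega_1/\Omega_0$ is an isomorphism at these primes, so it is an isomorphism. It follows that $\Omega/\Omega_1$ has projective dimension at most three, and so its associated primes have height at most three.

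For a grid, Saito's criterion shows that the forms
\[
\frac{dz}{z},\qquad\frac{z\,dx-x\,dz}{zP(x,z)},\qquad\frac{z\,dy-y\,dz}{zQ(y,z)}
\]
are a basis of $\Omega$, and they lie in $\Omega_1$. Hence $\Omega/\Omega_1$ vanishes at all primes of height at most three, and so it is zero. Thus $\Omega/\Omega_0=\bigoplus N_X$ needs at least $t$ generators. On the other hand, $d\log\ell_H$ generates a direct summand of $\Omega$, since it pairs to $1$ with the Euler field. So $\Omega/\Omega_0$ is generated by $n-1$ elements, and $t\le n-1$.

Now order the multiple flats $X_1,\dots,X_t$ so that each one after the first lies in a hyperplane containing an earlier one. Add the hyperplanes containing $X_i$ one flat at a time. The rank starts at two. At each later step it increases by at most one, and it does not increase if two hyperplanes containing $X_i$ are already present. The final rank is $n\ge t+1$. So at every step exactly one such hyperplane is present and the rank increases. Hence $\GG(\A)$ is a tree. Furthermore, the equation of one hyperplane through $X_1$ and the projections to the lines $\PP(\C^n/X_i)$ identify $U$ with $\C^*\times\prod_i(\PP^1\setminus m_{X_i}\text{ points})$.
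\end{proof}

\begin{theorem}\label{thm:arr}
Let $\A$ be a free central hyperplane arrangement with complement $U$. The following are equivalent.
\begin{enumerate}
\item Every local system on $U$ is the monodromy of a flat connection on a vector bundle with logarithmic poles along $\A$.
\item The graph $\GG(\A)$ has no cycles.
\item The group $\pi_1(U)$ is a direct product of free groups.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of 2 and 3 holds for any arrangement. For line arrangements it is due to Fan \cite{Fan} and to Eliyahu, Liberman, Schaps and Teicher \cite{ELST}, and the general case follows by taking a generic plane section.

Suppose that all localizations of rank three are grids. Then 2 holds by Lemma \ref{lem:tree}. By the same lemma, an irreducible local system on $U$ is a tensor product of local systems pulled back by linear maps from arrangement complements in $\C$ and $\C^2$. These are realizable by the theorems of Deligne and Mebkhout. So 1 holds by Lemma \ref{lem:ext}.

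Suppose instead that some localization $\A_X$ of rank three is not a grid. By Lemma \ref{lem:rank3}, the graph $\GG(\A_X)$ is connected and is not disconnected by removing a line. It has at least two multiple points, so it cannot be a tree, and 2 fails. By the same lemma, either Theorem \ref{thm:kummer} applies to $\A_X$, or Theorem \ref{thm:pencil} and Proposition \ref{prop:hecke} apply with $\Lambda$ trivial. In both cases we obtain a local system $L$, on the complement of $\A_X$ in $\PP(\C^n/X)$, which has no split lattice. If the pullback of $L$ to $U$ were realizable, we could restrict the connection to a transversal slice at a general point of $X$. Lemma \ref{lem:euler} would then give a split lattice in $L$. So 1 fails.
\end{proof}

\begin{remark}
The last argument does not use freeness when $\A_X$ contains a quadrangle. The Riemann--Hilbert problem therefore fails for every central arrangement, free or not, which contains the braid arrangement of type $A_3$.
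\end{remark}

\begin{example}
The arrangement of a chordal graph is free. For it the problem is solvable if and only if the graph contains no complete graph on four vertices. The arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ is free and contains no quadrangle. It has nine lines and twelve triple points, and the problem fails for it by Theorem \ref{thm:kummer}.
\end{example}

\section{Coxeter discriminants}\label{sec:cox}

Let $W$ be a finite complex reflection group acting on $V=\C^n$, with arrangement $\A$ and complement $U$. The discriminant is the image $D$ of the hyperplanes in $V/W\cong\C^n$, and it is a weighted homogeneous free divisor \cite{OT}. Local systems on its complement are the same as $W$-equivariant local systems on $U$, or representations of the braid group of $W$.

\begin{proposition}\label{prop:refl}
If $\A$ has a localization of rank three which contains a complete quadrangle, then the Riemann--Hilbert problem is not solvable for $D$.
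\end{proposition}
\begin{proof}
Let $X$ be the flat in question, let $N\subset W$ be its setwise stabilizer, and let $\Lambda$ be the image of $N$ in $PGL(V/X)$. Theorem \ref{thm:pencil} and Proposition \ref{prop:hecke} give a $\Lambda$-equivariant local system $L$, on the complement of $\A_X$ in $\PP(V/X)$, with no invariant split lattice. We pull $L$ back to $U$. The polynomial $h=\prod_{H\not\supset X}\ell_H^{|W|}$ is $N$-invariant. For $t\in\C$ we can therefore form the $W$-equivariant local system
\[
\mathcal L=\bigoplus_{w\in W/N}w_*(L\otimes h^t),
\]
where $h^t$ denotes the rank one local system spanned by the branches of that function.

Suppose that $\mathcal L$ is realizable on $V/W$. Pulling back gives a $W$-equivariant logarithmic connection $E$ on $V$. Let $X^\circ$ be the set of points of $X$ which lie on no further hyperplane. Near $X^\circ$, the flow of the Euler field transverse to $X$ defines an automorphism $M$ of $E$, as in Lemma \ref{lem:euler}. It is the identity on the summand $L\otimes h^t$. If $w\notin N$, then $h\circ w^{-1}$ vanishes on $X$, so the eigenvalues of $M$ on the summand indexed by $w$ vary non-trivially with $t$. For general $t$, the generalized eigenbundle of $M$ for the eigenvalue $1$ is therefore an $N$-equivariant logarithmic connection near $X^\circ$ with local system $L\otimes h^t$.

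On the transversal slice through $x\in X^\circ$ the function $h$ is a unit, so Lemma \ref{lem:euler} gives a split lattice $E_x$ in $L$. The constant vector fields along $X$ are logarithmic near $X^\circ$, and $X^\circ$ is connected. Hence $E_x$ is independent of $x$. Since $w\in N$ carries $E_x$ to $E_{wx}$, this lattice is $\Lambda$-invariant. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:cox}
Let $W$ be a finite Coxeter group. Every representation of the braid group of $W$ is the monodromy of a flat connection on a vector bundle with logarithmic poles along the discriminant if and only if every irreducible factor of $W$ has rank at most two.
\end{theorem}
\begin{proof}
If all factors have rank at most two, then the complement of $D$ is a product of complements of discriminants in $\C$ and $\C^2$. An irreducible local system is an external tensor product, so it is realizable by the theorems of Deligne and Mebkhout. We conclude by Lemma \ref{lem:ext}.

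Otherwise $W$ has a parabolic subgroup of type $A_3$, $B_3$ or $H_3$. The arrangement $A_3$ is the complete quadrangle, and $B_3$ contains $D_3=A_3$. The fifteen lines of $H_3$ are the joins of its six quintuple points, no three of which are collinear, so $H_3$ also contains a quadrangle. Hence Proposition \ref{prop:refl} applies.
\end{proof}

By Lemma \ref{lem:ext}, the representation which fails to be realizable can be taken to be irreducible. Moreover, an equivariant logarithmic connection on $V$ gives a logarithmic connection on $V/W$, by taking the invariant part of its direct image. So for $n\ge4$ the braid group on $n$ strands has an irreducible representation which is not the monodromy of any $S_n$-equivariant connection on $\C^n$ with logarithmic poles along the diagonals. This excludes the Knizhnik--Zamolodchikov connections, as well as their generalizations with non-constant residues.

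We end with the discriminants of versal deformations, another standard source of free divisors. We say that the problem is solvable at a point of $D$ if every local system on the complement of $D$ in a small ball around that point extends to a logarithmic connection.

\begin{corollary}\label{cor:versal}
Let $D$ be the discriminant of the miniversal deformation of an isolated hypersurface singularity. The Riemann--Hilbert problem is solvable at every point of $D$ if and only if the singularity is of type $A_1$ or $A_2$.
\end{corollary}
\begin{proof}
For $A_1$ and $A_2$ the discriminant is a point or a plane curve. Any other singularity deforms to a fibre whose only singular point is of type $A_3$. By openness of versality, near the corresponding parameter $D$ is the product of the discriminant of $A_3$ with a smooth germ. The problem is not solvable there, by Theorem \ref{thm:cox} and restriction to a slice.
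\end{proof}

\end{document}
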